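\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathfrak P}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Loewy length and generators of licci ideals]
{Loewy length, basic double links, and the number of generators of licci ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke, Polini and Ulrich conjecture that the deviation of a zero-dimensional
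licci ideal in a regular local ring is smaller than its Loewy length. We prove
a sharp lower bound for the Loewy length of every such ideal, extending the
Huneke--Ulrich inequality to ideals that are not homogeneous. In particular,
the embedding dimension and the deviation of an Artinian licci ring are bounded
in terms of its Loewy length alone. We also prove the conjecture for all ideals
built from a complete intersection by basic double links and hypersurface
sections, a class which contains the monomial case. The general case of the
conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(R,\m,k)$ be a regular local ring of dimension $c\geq 1$, not necessarily
containing a field. Two proper ideals $I,J$ are \emph{linked} if
$J=(\al):I$ and $I=(\al):J$ for some regular sequence $\al$. An ideal is
\emph{licci} if finitely many links join it to a complete intersection. We write
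$\mu(I)$ for the minimal number of generators of $I$, and
$d(I)=\mu(I)-\hgt I$ for its \emph{deviation}. When $I$ is $\m$-primary we set
$$s(I)=\max\{j : \m^j\not\subset I\},$$
so that $s(I)+1$ is the Loewy length of $R/I$. Finally, $I^*$ denotes the ideal
of initial forms of $I$ in
$G=\operatorname{gr}_\m R=k[X_1,\dots,X_c]$.

Huneke, Polini and Ulrich conjecture in \cite[Conjecture 1.3]{HPU1} that every
$\m$-primary licci ideal satisfies
\begin{equation}\label{conj}
d(I)\leq s(I),\qquad\text{that is,}\qquad \m^{d(I)}\not\subset I .
\end{equation}
In \cite[Theorems 2.3 and 3.1]{HPU2} they prove this when $I$ is a monomial
ideal, and when $R$ contains a field and $\m^3\subset I$. For related results on
quadratic licci ideals we refer to \cite{MMM}.

Behind the conjecture lies a theorem of Huneke and Ulrich
\cite[Corollary 5.13]{HU1}: for a \emph{homogeneous} licci ideal of height $g$
and initial degree $o$, the largest last shift in the minimal free resolution
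exceeds $(g-1)o$. This can be used in \cite{HPU2} because an ideal lying
between $\m^3$ and $\m^2$ is homogeneous. For larger Loewy length one cannot
simply pass to $I^*$, which need not be licci when $I$ is; see
Example \ref{ex:tail}. We show first that the inequality holds nevertheless.

\begin{thm}\label{thm1}
Let $I$ be an $\m$-primary licci ideal, and let $a_1\leq a_2\leq\cdots$ be the
degrees of the minimal homogeneous generators of $I^*$. Then
$$s(I)\geq (a_1-1)+\cdots+(a_{c-1}-1).$$
In particular, if $I\subset\m^o$, then $\m^{(c-1)(o-1)}\not\subset I$.
\end{thm}

The bound is attained for all $c\geq2$ and $o\geq 1$, see
Example \ref{ex:sharp}. It proves \eqref{conj} whenever $d(I)$ is at most the
right-hand side. It also gives a qualitative form of the conjecture for all
licci ideals.

\begin{cor}\label{cor1}
Let $I$ be an $\m$-primary licci ideal and let $e$ be the embedding dimension
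of $R/I$. Then
$$e\leq s(I)+1\qquad\text{and}\qquad d(I)\leq 4^{s(I)+1}.$$
In particular, \eqref{conj} holds if $d(I)<e$.
\end{cor}

To treat ideals of large deviation we use two standard operations. The first
goes back to Lazarsfeld and Rao \cite{LR}.

\begin{definition}
Let $J\subset\m$ be a perfect ideal of height $g\geq 1$. A \emph{basic double
link} of $J$ is an ideal
$$(\al_1,\dots,\al_{g-1})+yJ,$$
where $\al_i\in J$, $y\in\m$ and $\al_1,\dots,\al_{g-1},y$ is a regular
sequence. A \emph{hypersurface section} of $J$ is an ideal $J+(u)$, where
$u\in\m$ is a nonzerodivisor on $R/J$.
\end{definition}

\begin{thm}\label{thm2}
Let $J_0\subset\m^o$, with $o\geq1$, be a perfect ideal of height $g\geq 1$
such that
$$d(J_0)\leq(g-1)(o-1).$$
Let $I$ be an $\m$-primary ideal obtained from $J_0$ by a finite sequence of
basic double links and hypersurface sections, in any order, containing at least
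one basic double link. Then $\m^{d(I)}\not\subset I$.
\end{thm}

The hypothesis on $J_0$ holds, for a suitable $o$, for all complete
intersections, perfect ideals of height two and Gorenstein ideals of height
three. The monomial theorem of \cite{HPU2} is a special case, see
Remark \ref{rk:seeds}. Theorem \ref{thm2} also covers ideals of arbitrarily
large Loewy length for which \eqref{conj} is an equality and the same
inequality fails for $I^*$. We stress that we do not prove \eqref{conj} for
all licci ideals; the obstacle is described in Remark \ref{rk:open}.

\section{The lower bound for the Loewy length}\label{sec:bound}

We begin with the facts we need about universal links. For a local ring
$(A,\m_A)$ and a finite set of variables $Z$, put $A(Z)=A[Z]_{\m_AA[Z]}$.
Let $A$ be regular with infinite residue field, and let
$I=(f_1,\dots,f_p)$ be a perfect ideal of height $c$. If $Z$ is a generic
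$c\times p$ matrix, the \emph{universal link} of $I$ is
$$L^1(I)=(Zf):IA(Z).$$
Iterating gives the ideals $L^n(I)$. Up to adjoining further variables, they do
not depend on the generating sets used, see \cite[Section 2]{HU1}. If $I$ is
licci, then some $L^n(I)$ is the unit ideal or a complete intersection
\cite[Theorem 2.17(b)]{HU1}. By Nakayama's lemma, the universal link of a
complete intersection is the unit ideal. Hence
\begin{equation}\label{univ}
I\text{ licci}\quad\Longrightarrow\quad L^n(I)=(1)\text{ for some }n.
\end{equation}

Write $Z=(Z'\,|\,Z'')$ with $Z'$ square, and put $U=(Z')^{-1}Z''$. Then
$A(Z)=A(U)(Z')$, and the ideal $(Zf)$ is generated by
\begin{equation}\label{alpha}
\al_i=f_i+\sum_{l>c}U_{il}f_l,\qquad i=1,\dots,c .
\end{equation}
So in \eqref{univ} we may compute each universal link as $(\al):IA(U)$, with
$U$ a matrix of variables.

The next result adapts the degree argument of \cite[Section 5]{HU1}. The ring
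is now allowed to have generators of negative degree, and the ideal is tested
at any prime containing the elements of positive degree.

\begin{prop}\label{prop:graded}
Let $T$ be a $\Z$-graded regular Noetherian domain. Let $\PP$ be a prime ideal
with infinite residue field which contains all homogeneous elements of positive
degree. Let $\I$ be a homogeneous ideal of height $c\geq3$, such that $T/\I$
has a resolution
$$F:\quad 0\to F_c\to\cdots\to F_1\to F_0=T$$
by graded free modules of finite rank, with
$$F_1=\bigoplus_{l=1}^pT(-a_l),\qquad 0<a_1\leq\cdots\leq a_p,\qquad
F_c=\bigoplus_jT(-b_j).$$
Assume that
\begin{equation}\label{stuck}
b_j\leq a_1+\cdots+a_{c-1}\qquad\text{for all }j.
\end{equation}
Then $\I T_\PP$ is a proper ideal which is not licci.
\end{prop}

\begin{proof}
Let $f_1,\dots,f_p$ be the generators of $\I$ given by $F_1$. They have positive
degrees, so $\I\subset\PP$, and $\I T_\PP$ is perfect of height $c$. Also
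$p\geq c$, by Krull's theorem. Set
$$T'=T[U_{il}: 1\leq i\leq c<l\leq p],\qquad \deg U_{il}=a_i-a_l\leq0,
\qquad \PP'=\PP T'.$$
Since the new variables have nonpositive degrees, $\PP'$ contains all
homogeneous elements of $T'$ of positive degree. Moreover
$T'_{\PP'}=T_\PP(U)$. The element $\al_i$ in \eqref{alpha} is homogeneous of
degree $a_i$. Put
$$\J=(\al):\I T'.$$
We claim that $(T',\PP',\J)$ satisfies all the hypotheses of the proposition.

\medskip
\noindent{\bf Step 1.} \emph{The ideal $(\al)$ has height $c$.}
It is proper, as it lies in $\PP'$. Let $\mathfrak q$ be a prime containing it.
If $\mathfrak q\supset\I T'$, then $\hgt\mathfrak q\geq c$. Otherwise
\eqref{alpha} shows that $f_l\notin\mathfrak q$ for some $l>c$. In $T'[1/f_l]$
the elements $\al_1,\dots,\al_c$ can replace the variables
$U_{1l},\dots,U_{cl}$, and again $\hgt\mathfrak q\geq c$. Since $T'$ is regular,
the Koszul complex $K$ of $\al$ is a resolution of $T'/(\al)$.

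\medskip
\noindent{\bf Step 2.} \emph{A resolution of $T'/\J$.}
We use the mapping cone of Peskine and Szpiro \cite{PS}. Extend $F$ to $T'$ and
choose a homogeneous map of complexes $w:K\to F$, with $w_0$ the identity and
$w_1$ given by \eqref{alpha}. Both ideals have grade $c$, so the dual complexes
$F^\vee$ and $K^\vee$ have cohomology only in degree $c$. Up to a twist, the map
induced there by $w^\vee$ is the inclusion
$$\Ext^c_{T'}(T'/\I T',T')=\J/(\al)\ \hookrightarrow\
T'/(\al)=\Ext^c_{T'}(T'/(\al),T').$$
Put $\sigma=a_1+\cdots+a_c$. It follows that the mapping cone of
$w^\vee(-\sigma)$ is a graded free resolution $C$ of $T'/\J$, with
$$C_i=\bigl(K_{c-i}^\vee\oplus F_{c-i+1}^\vee\bigr)(-\sigma),
\qquad 0\leq i\leq c+1.$$
The component $w_0^\vee$ of the differential is an isomorphism. The component
$w_1^\vee$ is a split surjection, since the matrix of $w_1$ contains an identity
block. Cancel the corresponding trivial summands. As $c\geq3$, this does not
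affect $C_0$ and $C_1$. We obtain a resolution $F'$ of $T'/\J$ of length at most
$c$, with $F'_0=T'$ and
$$F'_1=\bigoplus_{i=1}^cT'(-a_i)\oplus\bigoplus_jT'(-(\sigma-b_j)),\qquad
F'_c=\bigoplus_{l>c}T'(-(\sigma-a_l)).$$

\medskip
\noindent{\bf Step 3.} \emph{The degrees.}
By \eqref{stuck} we have $\sigma-b_j\geq a_c$. Hence the $c$ smallest degrees in
$F'_1$ are again $a_1,\dots,a_c$. For $l>c$ we have
$$\sigma-a_l\leq\sigma-a_c=a_1+\cdots+a_{c-1},$$
which is \eqref{stuck} for $F'$. In particular $\J$ is generated in positive
degrees, so $\J\subset\PP'$. Its height is at least $c$ because it contains
$\al$, and at most $c$ because of the length of $F'$. This proves the claim.

\medskip
Colon ideals commute with localization, so $\J T'_{\PP'}$ is a universal link
of $\I T_\PP$. By the claim and induction, all the ideals $L^n(\I T_\PP)$ are
proper. By \eqref{univ}, $\I T_\PP$ is not licci.
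\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $c=1$ there is nothing to prove. For $c=2$ the assertion is
$\m^{a_1-1}\not\subset I$, which is clear. Assume $c\geq3$ and put $s=s(I)$.

We use the classical deformation to the tangent cone. Let $x_1,\dots,x_c$
generate $\m$, and consider the extended Rees algebra
$$T=R[x_1t,\dots,x_ct,\,t^{-1}]\subset R[t,t^{-1}],\qquad \deg t=1.$$
Write $X_i=x_it$ and $\tau=t^{-1}$. The rings $T/\tau T=G$ and
$T[1/\tau]=R[t,t^{-1}]$ are regular, and therefore so is $T$. Set
$$\PP=\m R[t,t^{-1}]\cap T,\qquad \I=IR[t,t^{-1}]\cap T.$$
The prime $\PP$ contains every homogeneous element of positive degree, and
$T_\PP=R(t)$ has infinite residue field. We have $\I T_\PP=IR(t)$. The radical
of $\I$ is $\PP$, so $\hgt\I=c$.

The element $\tau$ is a nonzerodivisor on $T$ and on $T/\I$, and
$T/(\I,\tau)=G/I^*$. Every proper homogeneous ideal of $T$ lies in the maximal
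ideal $(\tau,X_1,\dots,X_c)$. Hence the graded Nakayama lemma holds, and $T/\I$
has a minimal graded free resolution $F$; see \cite[Section 1.5]{BH}. Its
reduction $F/\tau F$ is the minimal graded free resolution of $G/I^*$ over $G$.

Now $G/I^*$ is Artinian with top degree $s$. So $F$ has length $c$, and the
shifts in $F_1$ are $a_1,a_2,\dots$. The shifts $b_j$ in $F_c$ are the socle
degrees of $G/I^*$ increased by $c$, whence $b_j\leq s+c$.

Since $I$ is licci, so is its flat extension $IR(t)$. By
Proposition \ref{prop:graded}, the inequality \eqref{stuck} must fail. Thus
$s+c>a_1+\cdots+a_{c-1}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Put $s=s(I)$. Exactly $c-e$ of the degrees $a_i$ are equal to $1$. Hence at
least $e-1$ of the numbers $a_1,\dots,a_{c-1}$ are $\geq2$, and
Theorem \ref{thm1} gives $s\geq e-1$.

Factor out $c-e$ elements of $I$ which are part of a regular system of
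parameters. We get a regular local ring $(\bar R,\bar\m)$ of dimension $e$ and
an ideal $\bar I$ with $d(I)\leq\mu(\bar I)-e$. Since
$\bar\m^{s+2}\subset\bar\m\bar I$, we have
$$\mu(\bar I)\leq\operatorname{length}(\bar R/\bar\m^{s+2})
=\binom{s+1+e}{e}\leq 2^{s+1+e}\leq4^{s+1}. \qedhere$$
\end{proof}

There is also a consequence in positive dimension, with no assumption on the
depth of the tangent cone.

\begin{cor}\label{cor2}
Let $(S,\mathfrak n)$ be a regular local ring with infinite residue field, and
let $I\subset\mathfrak n^o$ be a licci ideal of height $g\geq1$. Then the
reduction number of the maximal ideal of $S/I$ is at least $(g-1)(o-1)$.
\end{cor}

\begin{proof}
Let $r$ be this reduction number. Lift generators of a minimal reduction
realizing $r$ to a sequence $y$ in $S$. Then $y$ is part of a regular system of
parameters of $S$, it is a system of parameters of the Cohen--Macaulay ring
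$S/I$, and $\mathfrak n^{r+1}\subset I+(y)$. By \cite[Theorem 2.5]{HPU2}, a
licci ideal in a Gorenstein local ring with infinite residue field remains
licci modulo a sequence which is regular on the ring and modulo the ideal. So
Theorem \ref{thm1} applies to the image of $I$ in $S/(y)$.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $c\geq2$, and define $I_1=\m$ and
$I_o=(x_1^o,\dots,x_{c-1}^o)+x_cI_{o-1}$ for $o\geq2$. These ideals are licci,
being iterated basic double links of $\m$. The ideal $I_o$ is minimally
generated by $(c-1)o+1$ monomials of degree $o$. A monomial
$x_1^{n_1}\cdots x_c^{n_c}$ lies outside $I_o$ exactly when $n_i+n_c<o$ for all
$i<c$. Therefore
$$s(I_o)=d(I_o)=(c-1)(o-1),$$
and Theorems \ref{thm1} and \ref{thm2} are both sharp.
\end{ex}

\begin{ex}
Suppose that $c\geq4$, $s=s(I)\geq2$ and
$I\subset\m^{\lfloor s/2\rfloor+1}$. This is the case when $R/I$ is a compressed
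Gorenstein algebra of embedding dimension $c$, graded or not. If
$(c,s)\neq(4,3)$, then $(c-1)\lfloor s/2\rfloor>s$, and hence $I$ is not licci.
\end{ex}

\section{Basic double links and the number of generators}\label{sec:bdl}

Let $J$ be perfect of height $g$, and let $J'=(\al)+yJ$ be a basic double link.
The exact sequence
$$0\to R/J\xrightarrow{\ y\ }R/J'\to R/(\al,y)\to0$$
shows that $J'$ is perfect of height $g$. If $f\in\m J$ is regular modulo
$(\al)$, then $(\al,f):J=(\al,yf):J'$. So $J'$ is licci when $J$ is. A
hypersurface section of $J$ is perfect of height $g+1$.

Fix a regular system of parameters $x=(x_1,\dots,x_c)$, viewed as a column. For
a matrix $H$, let $I_n(H)$ be the ideal of its $n\times n$ minors, with
$I_0(H)=R$. We consider two conditions on a perfect ideal $J\subset\m$ of
height $g$.

\begin{enumerate}
\item[(A)] Some generating set $f$ of $J$ can be written as $f=Hx$, with
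$I_{g-1}(H)\subset\m^{d(J)}$.
\item[(B)] $J$ is contained in the ideal of a regular sequence
$q=(q_1,\dots,q_g)$ which can be written as $q=Qx$, with
$I_g(Q)\subset\m^{d(J)}$.
\end{enumerate}

If (A) holds for one generating set $f$, it holds for any other one $f'=Pf$:
take the matrix $PH$ and use the Cauchy--Binet formula.

The count of new generators in the following lemma is the one made for monomial
ideals in \cite[Proposition 2.2]{HPU2}. Orders of minors take the place of the
exponents used there.

\begin{lem}\label{lem:bdl}
If $J$ satisfies {\rm(A)}, then every basic double link $J'=(\al)+yJ$ satisfies
{\rm(A)} and {\rm(B)}.
\end{lem}

\begin{proof}
Let $r$ be the dimension of the span of the $\al_i$ in $J/\m J$, and put
$j=g-1-r$. After an invertible change of the $\al_i$, we may assume that
$J$ has minimal generators $f_1,\dots,f_p$ with $f_i=\al_i$ for $i\leq r$, and
that $\al_i\in\m J$ for $i>r$. Then $J'$ is generated by
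$$f'=(\al_1,\dots,\al_{g-1},\,yf_{r+1},\dots,yf_p).$$
This list has $p+j$ elements, so
\begin{equation}\label{dev}
d(J')\leq d(J)+j.
\end{equation}
We can write $f'=Vf$, where all the rows of $V$ except the first $r$ have their
entries in $\m$. Each $(g-1)\times(g-1)$ minor of $V$ involves at least $j$ of
these rows. Hence $I_{g-1}(V)\subset\m^j$.

Let $f=Hx$ be as in (A), and put $H'=VH$. Then $f'=H'x$. The Cauchy--Binet
formula and \eqref{dev} give
$$I_{g-1}(H')\subset I_{g-1}(V)\,I_{g-1}(H)\subset\m^{j+d(J)}
\subset\m^{d(J')}.$$
This is (A) for $J'$.

For (B), take $q=(\al_1,\dots,\al_{g-1},y)$. Let $Q$ consist of the first $g-1$
rows of $H'$ and one further row expressing $y$ in terms of $x$. Expanding along
that row gives $I_g(Q)\subset I_{g-1}(H')\subset\m^{d(J')}$.
\end{proof}

\begin{lem}\label{lem:hyp}
Each of the conditions {\rm(A)} and {\rm(B)} passes from $J$ to a hypersurface
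section $J'=J+(u)$.
\end{lem}

\begin{proof}
We have $d(J')\leq d(J)$. Adjoin to $H$ a row expressing $u$ in terms of $x$.
Every $g\times g$ minor of the new matrix lies in $I_{g-1}(H)$, which gives (A).

Assume (B). Since $J\subset(q)$ and both ideals have height $g$, every
associated prime of $(q)$ is a minimal prime of $J$. Hence $u$ is a
nonzerodivisor modulo $(q)$, and $(q,u)$ is a regular sequence whose ideal
contains $J'$. Adjoin the same row to $Q$. The $(g+1)\times(g+1)$ minors of the
new matrix lie in $I_g(Q)$, which gives (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $J_0\subset\m^o$, its generators can be written as $Hx$ with the entries
of $H$ in $\m^{o-1}$. Then
$$I_{g-1}(H)\subset\m^{(g-1)(o-1)}\subset\m^{d(J_0)},$$
so $J_0$ satisfies (A). By Lemmas \ref{lem:bdl} and \ref{lem:hyp}, every ideal
in the sequence satisfies (A), and from the first basic double link onwards
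every ideal satisfies (B).

Since $I$ has height $c$, condition (B) gives a system of parameters $q=Qx$ with
$I\subset(q)$ and $\det Q\in\m^{d(I)}$. By a classical theorem, see \cite{Wi},
if $q=Qx$ is a system of parameters in a regular local ring, then $\det Q$
generates the socle of $R/(q)$. In particular $\det Q\notin(q)$. Hence
$\det Q$ is an element of $\m^{d(I)}$ which does not lie in $I$.
\end{proof}

\begin{rk}\label{rk:seeds}
(i) For a complete intersection $J_0$ one can take $o=1$. A perfect ideal of
height two with $n+1$ minimal generators lies in $\m^n$ by the Hilbert--Burch
theorem, and has deviation $n-1$. A Gorenstein ideal of height three with $2n+1$
minimal generators lies in $\m^n$ by \cite{BE}, and has deviation $2n-2$. So the
hypothesis of Theorem \ref{thm2} holds in all three cases.

(ii) Let $I$ be an $\m$-primary licci monomial ideal which is not a complete
intersection. Write $I=(x_1^{n_1},\dots,x_c^{n_c})+I^\#$, where $I^\#$ is
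generated by the minimal generators that are not pure powers. By
\cite[Theorem 2.4]{HU2}, $I^\#$ has height one, so it is divisible by a
variable, say $x_1$. Then
$$I=(x_2^{n_2},\dots,x_c^{n_c})+x_1(I:x_1),$$
and $I:x_1$ is a licci monomial ideal of smaller colength. By induction, $I$ is
an iterated basic double link of a complete intersection. We thus recover
\cite[Theorem 2.3]{HPU2}.
\end{rk}

\begin{ex}\label{ex:tail}
Let $R=k[[x,y,z]]$ and $N\geq2$. Consider
$$I=(yz,\ z^2-y^{N+1})+x\bigl((z)+(x,y)^N\bigr).$$
This licci ideal arises from the height two ideal $(x,y)^N$ by a hypersurface
section followed by a basic double link. Its $N+4$ visible generators are
minimal. Indeed, three of them have independent quadratic initial forms, and the
other $N+1$ lie in $\m^3$ and map to part of a minimal generating set of
$(I+(z))/(z)=(x,y)^{N+1}$. Since $\m^{N+2}\subset I$, Theorem \ref{thm2} gives
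$$d(I)=s(I)=N+1.$$
The exact sequence at the beginning of this section shows that $I$ has colength
$\binom{N+1}{2}+N+3$. Comparing colengths, we find
$$I^*=(xz,\ yz,\ z^2,\ y^{N+2})+x(x,y)^N .$$
This monomial ideal is not licci, by \cite[Theorem 2.4]{HU2}, since $xz$, $yz$
and $x^Ny$ have no common factor. Moreover $d(I^*)=N+2>s(I^*)$. So
\eqref{conj} for $I$ cannot be deduced from the same inequality for $I^*$.
\end{ex}

\begin{rk}\label{rk:open}
Lemma \ref{lem:bdl} rests on the inclusion $J'\subset J$. A general double link
replaces the element $y$ by a fraction, and this inclusion can then fail.
Theorem \ref{thm1}, on the other hand, applies to every licci ideal, but it only
takes into account the $c-1$ smallest degrees of generators of $I^*$. In
Example \ref{ex:tail} it gives $s(I)\geq2$, whatever the value of $N$. For licci
ideals which have $d(I)>\sum_{i<c}(a_i-1)$ and are not covered by
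Theorem \ref{thm2}, our arguments do not decide \eqref{conj}.
\end{rk}

\end{document}
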